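\documentclass[a4paper, 10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ra}{\rightarrow}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rec}{rec}

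\title{On mod $p$ Lubin-Tate theory for $\GL_2(\mb{Q}_p)$ and the Kummer map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of Chojecki's two theorems on the mod $p$ \'etale cohomology of the Lubin-Tate tower for $\GL_2(\Qp)$. The classes which realise the supersingular correspondence in $H^1$ are obtained by Kummer theory from the modular parametrisation of one abelian variety. Completed cohomology, local-global compatibility and quaternionic Serre weights are not needed. The argument works for every prime $p$, and it determines all the irreducible representations of the quaternion algebra which occur together with a given supersingular representation and its Galois parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $l \neq p$, the $l$-adic cohomology of the Lubin-Tate tower realises the local Langlands and Jacquet-Langlands correspondences. Chojecki showed in \cite{cho} that a part of this picture survives for $G = \GL_2(\Qp)$ with coefficients in $k = \bar{\mb{F}}_p$. The purpose of this article is to reach his results by a shorter and more elementary route.

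Let $D$ be the quaternion division algebra over $\Qp$ and let $W$ be the Weil group of $\Qp$. Write $H^1_{LT}$ and $H^1_{LT,c}$ for the first cohomology groups of the tower with coefficients in $k$, without support and with compact support. Let $\pi$ be a supersingular representation of $G$, with central character $\zeta$ and associated two-dimensional Galois representation $\bar{\rho}$. We prove the following statements for every prime $p$.

\medskip
\noindent (1) There is a $G \times W$-equivariant injection
$$\pi \otimes \bar{\rho} \hookrightarrow H^1_{LT}.$$
For an irreducible smooth $k$-representation $\sigma$ of $D^{\times}$, the representation $\sigma \otimes \pi \otimes \bar{\rho}$ is a subquotient of $H^1_{LT}$ if and only if $\sigma$ has central character $\zeta^{-1}$.

\medskip
\noindent (2) The representation $\pi$ is not a subrepresentation of $H^1_{LT,c}$, nor even a subquotient.
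\medskip

These contain the results (1) and (2) of the introduction of \cite{cho}. There the subquotient is obtained for one $\sigma$, called the naive mod $p$ Jacquet-Langlands correspondent of $\pi$. For odd $p$ the formula given for that $\sigma$ needs a shift, because of the action of $-1$ (see Remark \ref{norm}, where our conventions are also compared with those of \cite{cho}). Our statement covers every normalisation for which the assertion can hold.

The proof of (1) in \cite{cho} compares the tower with the completed cohomology of modular curves. It uses Emerton's local-global compatibility \cite{em}, the block theory of Pa\v{s}k\=unas to discard the ordinary locus, a theory of new vectors at the primes $l \neq p$, and the Serre weights of a definite quaternion algebra. The subject has since been developed through Scholze's functor \cite{sch}, whose values on generic supersingular representations are studied in \cite{hw} and \cite{ta}, and through the Drinfeld tower \cite{cdn}. These works give much finer information than (1), but they too rely on completed cohomology, and in addition on perfectoid spaces and the $p$-adic Langlands correspondence.

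We work instead at one finite level, where the tower is a union $\mc{X}$ of annuli. Choose a newform of weight two whose mod $p$ representation is the right one at $p$, and let $A$ be its abelian variety. The modular parametrisation restricts to an analytic map $\Phi : \mc{X} \ra A$. The Hecke relations of $\Phi$ reduce to the relations which define $\pi$, so the Kummer class of $\Phi$ gives a map $\pi \otimes \bar{\rho} \ra H^1_{LT}$. We never have to show that this particular class is non-zero. A Schwarz lemma shows that $\Phi$ is not infinitely divisible, and we divide it as often as we can before taking its class. The same may be done with linear combinations of $D^{\times}$-translates of $\Phi$. The search for $\sigma$ then becomes a question about a differential form in characteristic zero, which we answer by differentiating it $p$ times.

For (2) we keep Chojecki's idea of descending to the pro-$p$ Iwahori level and computing on annuli. We apply it to the $\GL_2(\Zp)$-socle, which removes the need for an equation of the formal model, for the equivariant spectral sequence and for the classification of Hecke modules. Block theory is used only to pass from subrepresentations to subquotients in (2), as it is in \cite{cho}.

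Apart from that last step, we quote only the definition and classification of supersingular representations, the basic geometry of the tower, and classical theorems on modular forms, all stated where they are used. Several ideas are borrowed. Restriction from modular curves to supersingular tubes goes back to Deligne and Carayol \cite{ca} and is also the starting point of \cite{cho}. Lemma \ref{schwarz} is an instance of the arguments of Berkovich and Cherry on analytic curves in abelian varieties (\cite{ber1}, \cite{che}). The Lie algebra action behind Lemma \ref{weights} is due to Gross and Hopkins \cite{gh}; see also \cite{ko}. Lemma \ref{recog} is standard (\cite{bl}, \cite{vi}). Reduction of lattices from characteristic zero is used in \cite{bd} and \cite{sch} to show that mod $p$ representations of $D^{\times}$ are large.

\section{Geometry of the Lubin-Tate tower}

We put $K = \GL_2(\Zp)$ and let $I \supset I(1)$ be its upper triangular Iwahori and pro-$p$ Iwahori subgroups. Analytic spaces are Berkovich spaces over $\Cp$, whose residue field we identify with $k$. The reciprocity map $\rec : W \ra \Qp^{\times}$ sends geometric Frobenius elements to uniformisers, and we use it to regard characters of $\Qp^{\times}$ as characters of $W$.

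\subsection{The tower}

Fix a supersingular elliptic curve $E_0$ over $k$ and identify $D$ with $\End(E_0[p^{\infty}]) \otimes \mb{Q}$. For a compact open subgroup $H \subset G$ let $\mc{M}_H$ be the Lubin-Tate space of level $H$, in the form given in \cite{rz}. Its $\Cp$-points are the quasi-isogeny classes of triples $(X, \iota, \eta H)$, where $X$ is a $p$-divisible group over $\mc{O}_{\Cp}$, $\iota$ is a quasi-isogeny from $E_0[p^{\infty}]$ to $X$ over $\mc{O}_{\Cp}/p$, and $\eta : \Qp^2 \simeq V_p X$.

An element $g \in G$ replaces $\eta$ by $\eta g$, and $\gamma \in D^{\times}$ replaces $\iota$ by $\iota \gamma$. In particular the diagonal $\Qp^{\times} \subset G \times D^{\times}$ acts trivially. An element $\tau \in W$ inducing $x \mapsto x^{p^n}$ on $k$ conjugates the triple and composes $\iota$ with the Frobenius quasi-isogeny $E_0 \ra E_0^{(p^n)}$. We let $g$, $\gamma$, $\tau$ act on cohomology by pullback along $g$, $\gamma$, $\tau^{-1}$. This gives representations of $G \times D^{\times} \times W$, smooth for $G$, on
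$$H^1_{LT} = \varinjlim_H H^1(\mc{M}_H, k), \qquad H^1_{LT,c} = \varinjlim_H H^1_c(\mc{M}_H, k).$$
We shall use three standard facts.

\smallskip
(G1) For $H'$ normal in $H$, the map $\mc{M}_{H'} \ra \mc{M}_H$ is a finite \'etale Galois covering with group $H/H'$. The space $\mc{M}_K$ is a disjoint union of open discs, and $\mc{M}_I$ is a disjoint union of open annuli $xy = p$ (see V.1 and VI.6.9 in \cite{dr}).

\smallskip
(G2) The Weil pairing gives compatible bijections $\delta : \pi_0(\mc{M}_H) \ra \Qp^{\times}/\det H$. Through them $g$, $\gamma$ and $\tau$ act as multiplication by $\det g$, $\Nrd(\gamma)^{-1}$ and $\rec(\tau)$ (see \cite{str}).

\smallskip
(G3) The action of $D^{\times}$ on $\mc{M}_H$ is continuous: the stabiliser of an affinoid domain $Z$ is open and acts continuously on $\mc{O}(Z)$. There is an \'etale $D^{\times}$-equivariant period map $\mc{M}_H \ra \mb{P}^1$, where $D^{\times}$ acts on $\mb{P}^1$ through $D \otimes \Cp \simeq M_2(\Cp)$ (see \cite{gh}, and Sections 1 and 2 of \cite{sch}).
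\smallskip

Let $\chi : \Qp^{\times} \ra k^{\times}$ be a smooth character. By (G2), multiplication by the locally constant function $\chi \circ \delta$ is an isomorphism of $G \times D^{\times} \times W$-representations
\begin{equation} \label{twist}
H^1_{LT} \otimes \big( (\chi \circ \det) \boxtimes (\chi^{-1} \circ \Nrd) \boxtimes \chi^{-1} \big) \simeq H^1_{LT}.
\end{equation}
The same holds for $H^1_{LT,c}$.

\subsection{Annuli}

From now on we write $\mc{X} = \mc{M}_{I(1)}$.

\begin{lemm} \label{annuli} Every connected component of $\mc{X}$ is an open annulus. For $a \in \Zp^{\times}$, the matrix $\sm{a}{0}{0}{a^{-1}}$ acts on it by a rotation.
\end{lemm}
\begin{proof} By (G1), the component is a connected Galois covering of an open annulus, of degree prime to $p$. Such a covering has the form $t \mapsto t^m$ (Theorem 6.3.5 in \cite{ber2}). The matrix preserves the component by (G2), so it acts as a deck transformation.
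\end{proof}

The action of $D^{\times}$ on $H^1(\mc{X}, \Fp)$ need not be smooth. The next lemma is a sufficient substitute.

\begin{lemm} \label{smooth} Let $V$ be a $k$-vector space. Let $M \subset H^1(\mc{X}, \Fp) \otimes_{\Fp} V$ be a $D^{\times}$-stable $k$-subspace with a central character. Then every non-zero $m \in M$ has non-zero image in some smooth quotient of $M$.
\end{lemm}
\begin{proof} An $\Fp$-torsor on an open annulus is trivial if it is trivial on each member of an exhaustion by closed annuli, since a section over one member extends uniquely to the next. So $m$ has non-zero restriction to some closed annulus $Z \subset \mc{X}$. Kummer theory gives $H^1(Z, \Fp) \simeq \mc{O}(Z)^{\times}/p$, and a unit uniformly close to $1$ is a $p$-th power. By (G3), the stabiliser $\Gamma$ of $Z$ in $D^{\times}$ is therefore open and acts smoothly on $H^1(Z, \Fp)$.

Let $M_Z \subset M$ be the kernel of restriction to $Z$, so that $\Gamma$ acts smoothly on $M/M_Z$. The subspace $M_Z$ is stable under $\Qp^{\times} \Gamma$, which has finite index in $D^{\times}$. Hence $M' = \bigcap_{\gamma \in D^{\times}} \gamma M_Z$ is a finite intersection, and $M/M'$ is smooth. It is clear that $m \notin M'$.
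\end{proof}

\subsection{Differential forms}

We begin with the Schwarz lemma mentioned in the introduction.

\begin{lemm} \label{schwarz} Let $A$ be an abelian variety over $\Cp$ with good reduction, $\nu$ an invariant differential on $A$, and $\mathbf{v}$ a tangent vector at a $\Cp$-point of $\mc{X}$. Then $(\psi^* \nu)(\mathbf{v})$ stays bounded as $\psi$ runs over all analytic maps $\mc{X} \ra A$.
\end{lemm}
\begin{proof} Choose an open disc $B = \{ |t| < 1 \}$ in $\mc{X}$ centred at the given point. After a translation we may assume $\psi(0) = 0$. For every point $y \in B$, the valued field $\mc{H}(y)$ has residue field $k$ or a rational function field over $k$. The reduction of $A$ contains no rational curve, so $\psi(y)$ reduces to a closed point. The tubes of closed points are open and disjoint, and $B$ is connected. Hence $\psi(B)$ lies in the tube of the origin, which is an open unit polydisc. Thus $\psi$ is given on $B$ by power series with coefficients in $\mc{O}_{\Cp}$, and this bounds its derivative at $0$.
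\end{proof}

Fix an embedding $\mb{Q}_{p^2} \subset D$. Let $\mu \subset \mb{Q}_{p^2}^{\times}$ be the group of $(p^2-1)$-th roots of unity and put $\mu_0 = \mu \cap \Qp^{\times}$. For a character $\xi : \mu \ra \Cp^{\times}$, let $e_{\xi} = (p^2-1)^{-1} \sum_{h \in \mu} \xi(h)^{-1} h$ be the projector on the $\xi$-eigenspace.

\begin{lemm} \label{weights} Let $\theta \in \Omega^1(\mc{X})$ be a non-zero form on which $\mu_0$ acts through $\xi$. Then $e_{\xi} \gamma \theta \neq 0$ for some $\gamma \in D^{\times}$.
\end{lemm}
\begin{proof} Let $\mc{N}$ be the space of forms $\theta$ on which $\mu_0$ acts through $\xi$ and such that $e_{\xi} \gamma \theta = 0$ for all $\gamma$. We have to show that $\mc{N} = 0$. This space is stable under $D^{\times}$, and it is closed in $\Omega^1(\mc{X})$ for pointwise convergence at $\Cp$-points.

Vector fields on $\mb{P}^1$ lift to $\mc{X}$ along the period map. By (G3), each $\Cp$-point lies in a small closed disc which maps isomorphically to a disc in $\mb{P}^1$, equivariantly for an open subgroup of $D^{\times}$. So for $Y \in D$, as $t \ra 0$ in $\Qp$, the forms $t^{-1}((1+tY)\theta - \theta)$ converge pointwise to the Lie derivative of $\theta$ along the vector field defined by $Y$. Since $D$ spans $M_2(\Cp)$, the space $\mc{N}$ is stable under the Lie derivative along every global vector field of $\mb{P}^1$.

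The cyclic group $\mu/\mu_0$ acts faithfully on $\mb{P}^1$. Choose a coordinate $w$ on which it acts through a character, necessarily of order $p+1$, and let $L$ be the Lie derivative along $\partial/\partial w$. Suppose that $\mc{N} \neq 0$ and take a non-zero $\mu$-eigenvector $\theta \in \mc{N}$. The forms $\theta, L\theta, \dots, L^p \theta$ belong, in some order, to the eigenspaces of the $p+1$ characters which agree with $\xi$ on $\mu_0$. One of them lies in $e_{\xi} \mc{N} = 0$, and so $L^p \theta = 0$.

Take a small disc on which $\theta \neq 0$ and on which $w$ is a coordinate avoiding $0$ and $\infty$. There $L(h \, dw) = h' \, dw$, so $\theta = P(w) \, dw$ for a polynomial $P$. The same argument with $1/w$ in place of $w$ gives $\theta = Q(1/w) \, d(1/w)$ for a polynomial $Q$. Then $P(w) = -w^{-2} Q(1/w)$, which forces $P = 0$. This is a contradiction.
\end{proof}

\section{Supersingular representations}

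In this section we fix our normalisations and describe a supersingular representation by one generator and its relations.

\subsection{The correspondences} \label{corr}

Let $\omega$ be the mod $p$ cyclotomic character and $\omega_2$ a fundamental character of level two. Let $0 \leq r \leq p-1$ and let $\chi : \Qp^{\times} \ra k^{\times}$ be a smooth character. We denote by $\rho(r, \chi)$ the twist by $\chi$ of the irreducible representation of $G_{\Qp}$ with determinant $\omega^{r+1}$ whose restriction to inertia is $\omega_2^{r+1} \oplus \omega_2^{p(r+1)}$. We realise $\Sym^r k^2$ on forms of degree $r$ in $x, y$, with $\sm{a}{b}{c}{d} x = ax + cy$, and we let $z = \sm{p}{0}{0}{p}$ act trivially on it. Put
$$\pi(r, \chi) = \big( \cInd_{K\Qp^{\times}}^G \Sym^r k^2 \big)/T \otimes (\chi \circ \det),$$
where $T$ is the Hecke operator of \cite{bl}.

By Breuil's theorem \cite{br}, the $\pi(r, \chi)$ are irreducible and admissible, they are all the supersingular representations, and $\pi(r, \chi) \mapsto \rho(r, \chi)$ is well defined on isomorphism classes. Both sides are unchanged by the unramified quadratic twist and by $(r, \chi) \mapsto (p-1-r, \chi \omega^r)$. We can therefore always take $r \leq p-2$. With the actions of Section 2, the Galois representation associated to $\pi = \pi(r, \chi)$ is
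$$\bar{\rho} = \rho(r, \chi)^{\vee}.$$

Now let $\sigma$ be an irreducible smooth $k$-representation of $D^{\times}$. It is trivial on the normal pro-$p$ subgroup $1 + \mathfrak{m}_D$. The quotient by this subgroup is generated by $\mu$ and a square root of $p$, which acts on $\mu$ by $h \mapsto h^p$. Let $\bar{\xi}$ be a character of $\mu$ occurring in $\sigma$. If $\bar{\xi} \neq \bar{\xi}^p$, then $\sigma$ is induced from a character of $\Qp^{\times} \mc{O}_D^{\times}$, and it is determined by $\bar{\xi}$ and its central character. If $\bar{\xi} = \bar{\xi}^p$, then $\sigma$ is a character, and the same data determine it up to the unramified quadratic twist.

\begin{rema} \label{norm} Duals and Tate twists are left implicit in \cite{cho}. If we let $g \in G$ act through $g/\det g$ and use the coefficients $k(1)$, then statement (1) holds with $\rho(r, \chi)$ in place of $\bar{\rho}$ and with $\zeta$ in place of $\zeta^{-1}$.

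Definition 7.1 of \cite{cho} attaches to $\rho(r, \chi)$ the representation $\Ind(\omega_2^{r+1}) \otimes \chi$ of $D^{\times}$. The element $-1$ acts on it by $(-1)^{r+1}$, and on $\pi(r, \chi)$ by $(-1)^r$. Since $(-1,-1)$ acts trivially on the tower, the exponent has to be shifted when $p$ is odd, whatever duals and twists are inserted. For instance, if we take $1 \leq r \leq p-1$, then $\Ind(\omega_2^{r}) \otimes \chi$ is irreducible of dimension two with central character $\zeta$, and (1) applies to it in the convention just described.
\end{rema}

\subsection{Generator and relations}

On the $I(1)$-invariants of any $G$-module we have the action of $I$ and $z$, and the operators
$$S = \sum_{i=0}^{p-1} \begin{pmatrix} i & 1 \\ 1 & 0 \end{pmatrix}, \qquad \Pi = \begin{pmatrix} 0 & 1 \\ p & 0 \end{pmatrix}, \qquad U = S\Pi = \sum_{i=0}^{p-1} \begin{pmatrix} p & i \\ 0 & 1 \end{pmatrix}.$$
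For $j \in \Zp^{\times}$ we have $\sm{i}{1}{1}{0} \sm{j}{1}{1}{0} = \sm{i+1/j}{1}{1}{0} \sm{j}{1}{0}{-1/j}$, while for $j = 0$ the product lies in $I(1)$. This gives the usual quadratic relation
\begin{equation} \label{quad}
S^2 = p + S \sum_{j=1}^{p-1} \sm{j}{0}{0}{-1/j}.
\end{equation}

\begin{lemm} \label{recog} Let $0 \leq r \leq p-2$ and let $\chi$ be unramified. Let $v$ be a vector in a smooth $k$-representation $V$ of $G$, on which $\sm{a}{b}{c}{d} \in I$ acts by $a^r$ and $z$ acts by $\chi(p)^2$. Suppose that
$$Sv = 0 \qquad \text{and} \qquad \begin{cases} Uv = 0 & \text{if } r > 0, \\ (U + \Pi)v = 0 & \text{if } r = 0. \end{cases}$$
Then there is a unique $G$-map $\pi(r, \chi) \ra V$ sending the class of $x^r$ to $v$.
\end{lemm}
\begin{proof} The principal series $\Ind_I^K(a^r)$ of $\GL_2(\Fp)$ has length two. Let $e$ be its generator supported on $I$. Then $e \mapsto x^r$ defines a surjection onto $\Sym^r k^2$, whose kernel is irreducible. The vector $Se$ is non-zero and maps to $\sum_i (ix+y)^r = 0$, so it generates this kernel. Hence $x^r \mapsto v$ extends to a $K$-map, and by Frobenius reciprocity to a $G$-map from the twisted compact induction. By the formula which defines $T$, we have $Tx^r = Ux^r$ if $r > 0$ and $Tx^r = (U + \Pi)x^r$ if $r = 0$. The twist multiplies both $U$ and $\Pi$ by $\chi(p)$. So our map factors through $\pi(r, \chi)$.
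\end{proof}

\section{Newforms of weight two}

This section contains all the global input. We fix embeddings of $\bar{\mb{Q}}$ in $\mb{C}$ and $\Cp$. For an eigenform $f = \sum a_n q^n$ of weight $\kappa$ and character $\epsilon$, let $V_f$ be the semisimple $k$-representation of $G_{\mb{Q}}$ on which the arithmetic Frobenius at almost every $l$ has characteristic polynomial $X^2 - a_l X + \epsilon(l) l^{\kappa - 1}$. We write $\epsilon = \epsilon_p \epsilon'$, where $\epsilon_p$ has $p$-power conductor and $\epsilon'$ has conductor prime to $p$.

\subsection{Choice of a newform}

\begin{prop} \label{form} Let $0 \leq r \leq p-2$. There exist a newform $f$ of weight two, an integer $N$ prime to $p$ and an unramified character $\chi$ such that $V_f|_{G_{\Qp}} \simeq \rho(r, \chi)$ and
\begin{itemize}
\item[(a)] if $r = 0$, then $f$ has level $N$ and $a_p = 0$;
\item[(b)] if $r > 0$, then $f$ has level $Np$ and $|p| < |a_p| < 1$ in $\Cp$.
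\end{itemize}
In both cases $\epsilon_p$ is the Teichm\"uller lift of $a \mapsto a^r$, and $\chi(p)^2$ is the reduction of $\epsilon'(p)^{-1}$.
\end{prop}
\begin{proof} Take an imaginary quadratic field in which $p$ is inert, and a Hecke character of it, of conductor $\mathfrak{f}$ prime to $p$, which sends $(a)$ to $a^{r+1}$ for $a \equiv 1 \bmod \mathfrak{f}$. Its theta series is a newform of weight $r+2$ and level prime to $p$, with $a_p = 0$ (Theorem 4.8.2 in \cite{mi}). The associated Galois representation is induced from the Hecke character. By class field theory its reduction is $\omega_2^{r+1} \oplus \omega_2^{p(r+1)}$ on inertia at $p$, hence is $\rho(r, \chi)$ on $G_{\Qp}$ for an unramified $\chi$. If $r = 0$ we take this form as $f$.

Let $r > 0$. If $N \geq 5$ is prime to $p$ and $3 \leq \kappa \leq p+1$, the mod $p$ representation of an eigenform in $S_{\kappa}(\Gamma_1(N))$ also comes from an eigenform in $S_2(\Gamma_1(Np))$ (Proposition 9.3 in \cite{gr}; see also \cite{as} and \cite{ri}). We apply this to the theta series, enlarging its level if necessary, and let $f$ be the resulting newform.

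In both cases $\det V_f = \bar{\epsilon} \omega$ equals $\omega^{r+1} \chi^2$ on $G_{\Qp}$. Evaluating on inertia, and on an element with $\rec(\tau) = p$, gives the last sentence of the proposition.

It remains to prove (b). Here $\epsilon_p \neq 1$, so $p$ divides the level exactly once, and $a_p a_p^c = p$, where $c$ is complex conjugation (Theorem 4.6.17 in \cite{mi}). A newform of weight two whose $p$-th coefficient is a $p$-adic unit has a Galois representation which is reducible on $G_{\Qp}$ (Theorem 2 in \cite{wi}). Both $V_f$ and $V_{f^c} \simeq V_f \otimes \bar{\epsilon}^{-1}$ are irreducible on $G_{\Qp}$. So neither of the algebraic integers $a_p$ and $a_p^c = p/a_p$ is a unit in $\mc{O}_{\Cp}$.
\end{proof}

\subsection{Modular parametrisation} \label{param}

Let $f$ be as above, of level $N' \in \{ N, Np \}$. Let $\mc{O}_f$ be the ring of integers of its coefficient field, and $\lambda$ the prime given by the embedding in $\Cp$. We use the model of $X_1(N')$ over $\mb{Q}$ which classifies elliptic curves $E$ with a point $R$ of order $N'$.

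The Eichler-Shimura construction (Sections 6.6, 8.7 and 9.5 of \cite{ds}), followed by an isogeny, gives an abelian variety $A$ with an action of $\mc{O}_f$ and a morphism $\phi : X_1(N') \ra A$, all defined over $\mb{Q}$, with the following properties. The image of $\phi$ generates $A$, we have $A[\lambda] \otimes_{\mc{O}_f/\lambda} k \simeq V_f$, and up to additive constants
\begin{equation} \label{hecke}
\phi(E, nR) = \epsilon(n) \phi(E, R), \qquad \sum_{C} \phi(E/C, R) = a_p \, \phi(E, R).
\end{equation}
Here $n$ is prime to $N'$, and $C$ runs over the subgroups of order $p$ which meet $\langle R \rangle$ trivially. The variety $A$ has good reduction over $\Cp$. If $r = 0$ this is because $p \nmid N'$. If $r > 0$, then $A$ is a quotient of the Jacobian of $X_1(Np)$ modulo the part of level $\Gamma_1(N) \cap \Gamma_0(p)$, and the latter quotient has good reduction over $\Qp(\zeta_p)$ by V.3.2 in \cite{dr}.

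We now map $\mc{X}$ to the modular curve. Fix $Q_0 \in E_0(k)$ of order $N$. Represent a point of $\mc{X}$ by $(X, \iota, \eta)$ with $\eta(\Zp^2) = T_p X$. By the Serre-Tate theorem, $X = E[p^{\infty}]$ for a unique elliptic curve $E$ equipped with a $p$-power quasi-isogeny $E_0 \ra E$ modulo $p$ which induces $\iota$. Let $Q \in E[N]$ lift the image of $Q_0$, and let $P \in E[p]$ be the class of $\eta(1,0)/p$. The uniformisation map
$$u : \mc{X} \ra X_1(N')^{an}$$
sends our point to $(E, Q)$ if $r = 0$, and to $(E, P + Q)$ if $r > 0$ (see \cite{ca}, or Chapter 6 of \cite{rz}). It is analytic and non-constant on every component. It is $W$-equivariant, because the Frobenius $E_0 \ra E_0^{(p^n)}$ carries $Q_0$ to its conjugate.

\section{Cohomology without support}

We now prove (1). In view of \eqref{twist}, it is enough to treat one $\chi$ for each $r \leq p-2$. So we take $f$ and $\chi$ from Proposition \ref{form} and put $\pi = \pi(r, \chi)$. Then $\bar{\rho}$ is the restriction of $V_f^{\vee}$.

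\subsection{The Kummer map}

Let $\mc{O} \subset \mc{O}_{\Cp}$ be the ring of integers of the maximal unramified extension of the $\lambda$-adic completion of the coefficient field. It is a discrete valuation ring with residue field $k$, flat over $\mc{O}_f$. Choose a uniformiser $\varpi$ of it which lies in $\mc{O}_f$. Define
$$\mc{A} = \big( \Mor(\mc{X}, A) / \{ \text{locally constant maps} \} \big) \otimes_{\mc{O}_f} \mc{O},$$
where $\Mor$ denotes analytic maps over $\Cp$. Non-zero elements of $\mc{O}_f$ are isogenies of $A$, so $\mc{A}$ is torsion-free. The group $D^{\times} \times W$ acts on $\mc{A}$ through the first factor, with $\tau$ acting by $\psi \mapsto \tau \psi \tau^{-1}$. Since $\Mor(\mc{X}, A)$ is the group of $I(1)$-invariants of $\varinjlim_H \Mor(\mc{M}_H, A)$, we also have the operators $I$, $z$, $S$, $\Pi$, $U$ on $\mc{A}$. They commute with $D^{\times} \times W$.

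Pulling back the covering $\varpi : A \ra A$ gives the Kummer injection
$$\Mor(\mc{X}, A)/\varpi \hookrightarrow H^1(\mc{X}, A[\varpi]) = H^1(\mc{X}, \Fp) \otimes_{\Fp} A[\lambda] \ \oplus \ (\text{torsion prime to } \lambda).$$
Locally constant maps are divisible by $\varpi$. Tensoring with $\mc{O}$, we get
\begin{equation} \label{kummer}
\mc{A}/\varpi \mc{A} \hookrightarrow H^1(\mc{X}, \Fp) \otimes_{\Fp} V_f \subset H^1(\mc{X}, k) \otimes_k V_f \longrightarrow H^1_{LT} \otimes_k V_f.
\end{equation}
Kummer maps exist at every level and commute with pullback. So the composite respects $D^{\times} \times W$ and all the operators above.

\begin{lemm} \label{inj} The composite \eqref{kummer} induces an injection $(\mc{A}/\varpi \mc{A})^W \hookrightarrow \Hom_W(\bar{\rho}, H^1_{LT})$.
\end{lemm}
\begin{proof} An element of the kernel is a $W$-map $\bar{\rho} \ra H^1(\mc{X}, k)$ which vanishes at some level $H$, and we may take $H$ normal in $I(1)$. By inflation-restriction its image lies in $H^1(I(1)/H, H^0(\mc{M}_H, k))$. By (G2), $W$ acts on this group through an abelian quotient. As $\bar{\rho}$ is irreducible of dimension two, the map is zero.
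\end{proof}

\subsection{Hecke relations}

Let $\Phi \in \mc{A}$ be the class of $\phi \circ u$. It is fixed by $W$. We read off the action of $G$ on $(E, P, Q)$ from the lattices $\eta g(\Zp^2)$:
\begin{itemize}
\item $\sm{a}{b}{c}{d} \in I$ replaces $P$ by $aP$;
\item $z^{-1}$ divides $E$ by $E[p]$, which amounts to replacing $Q$ by $pQ$;
\item the $p$ matrices $z^{-1} \sm{p}{i}{0}{1}$ divide $E$ by the $p$ subgroups of order $p$ other than $\langle P \rangle$, and replace $P$ and $Q$ by their images;
\item $z^{-1} \Pi$ divides $E$ by $\langle P \rangle$ and replaces $Q$ by its image.
\end{itemize}
Put $\beta = \epsilon'(p)^{-1} a_p$. We claim that $\Psi = \Phi$ satisfies
\begin{equation} \label{rel}
\begin{gathered}
\sm{a}{b}{c}{d} \Psi = \epsilon_p(a) \Psi \ \text{ on } I, \qquad z \Psi = \epsilon'(p)^{-1} \Psi, \\
\begin{cases} U \Psi = \beta \Psi, \quad S \Psi = (p/\beta) \Pi \Psi & \text{if } r > 0, \\ (U + \Pi) \Psi = 0, \quad S \Psi = p \Psi & \text{if } r = 0. \end{cases}
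\end{gathered}
\end{equation}
Apart from the formulas for $S$, these restate \eqref{hecke}. If $r = 0$, then $\phi \circ u$ is $K$-invariant, so $S\Phi = p\Phi$. If $r > 0$, then $I$ acts on $\Pi \Phi$ through the non-trivial character $\epsilon_p(d)$, so the sum in \eqref{quad} kills $\Pi \Phi$. Hence $\beta S \Phi = SU\Phi = S^2 \Pi \Phi = p \Pi \Phi$, and we may divide by $\beta$ because $p/\beta \in \mc{O}$ and $\mc{A}$ is torsion-free.

Let $\mc{L}$ be the module of all $\Psi \in \mc{A}^W$ which satisfy \eqref{rel}, and put $M = \mc{L}/\varpi \mc{L}$. The module $\mc{L}$ contains $\Phi$ and is stable under $D^{\times}$. As $\mc{A}$ is torsion-free, $\varpi \Psi \in \mc{L}$ implies $\Psi \in \mc{L}$. Therefore $M \subset (\mc{A}/\varpi \mc{A})^W$.

\begin{prop} \label{embed} There is a $G \times D^{\times} \times W$-equivariant injection $M \otimes \pi \otimes \bar{\rho} \hookrightarrow H^1_{LT}$.
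\end{prop}
\begin{proof} Lemma \ref{inj} embeds $M$ in the smooth $G$-representation $\Hom_W(\bar{\rho}, H^1_{LT})$. When $r > 0$, both $\beta$ and $p/\beta$ lie in $\varpi \mc{O}$ by Proposition \ref{form}. So for every $r$ the relations \eqref{rel} reduce to the hypotheses of Lemma \ref{recog}. That lemma gives a $D^{\times}$-equivariant injection
$$M \hookrightarrow \Hom_{G \times W}(\pi \otimes \bar{\rho}, H^1_{LT}).$$
The representation $\pi \otimes \bar{\rho}$ is irreducible and its endomorphisms are scalars, so the evaluation map is injective.
\end{proof}

In particular $M$ has central character $\zeta^{-1}$, because the diagonal $\Qp^{\times}$ acts trivially on $H^1_{LT}$.

\subsection{The action of the quaternion algebra}

We have not yet shown that $M \neq 0$. The next proposition does this and finds the $\mu$-eigenvectors of $M$ at the same time.

\begin{prop} \label{nonzero} Every character $\bar{\xi} : \mu \ra k^{\times}$ which agrees with $\zeta^{-1}$ on $\mu_0$ occurs in $M$.
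\end{prop}
\begin{proof} The invariant differentials of $A$ over $\mb{Q}$ form a non-zero vector space over the coefficient field of $f$. Hence there is an invariant differential $\nu \neq 0$ over $\Cp$ on which $\mc{O}_f$ acts through its given embedding in $\Cp$. The rule $\psi \otimes c \mapsto c \, \psi^* \nu$ defines an $\mc{O}$-linear and $D^{\times}$-equivariant map
$$\partial : \mc{A} \ra \Omega^1(\mc{X}).$$
We have $\partial \Phi \neq 0$, since the image of $\phi$ generates $A$ and $u$ is non-constant. By Lemma \ref{schwarz}, the values of the forms in $\partial \mc{A}$ on any given tangent vector are bounded. So $\partial$ vanishes on $\bigcap_n \varpi^n \mc{A}$.

Let $\xi : \mu \ra \mc{O}^{\times}$ be the Teichm\"uller lift of $\bar{\xi}$. Since the diagonal $\Qp^{\times}$ acts trivially, $\mu_0 \subset D^{\times}$ acts on $\Phi$ through $\epsilon_p^{-1}$, which is the restriction of $\xi$. By Lemma \ref{weights} there is $\gamma \in D^{\times}$ such that $\Psi = e_{\xi} \gamma \Phi \in \mc{L}$ has $\partial \Psi \neq 0$. Thus $\Psi = \varpi^n \Psi'$ for some $n$ and some $\Psi' \in \mc{A}$ not divisible by $\varpi$. Then $\Psi' \in \mc{L}$, and its image in $M$ is a non-zero eigenvector for $\bar{\xi}$.
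\end{proof}

\begin{theo} \label{main1} Let $\pi$ be a supersingular representation with central character $\zeta$ and associated Galois representation $\bar{\rho}$. Then $\pi \otimes \bar{\rho}$ embeds in $H^1_{LT}$. For an irreducible smooth representation $\sigma$ of $D^{\times}$, the representation $\sigma \otimes \pi \otimes \bar{\rho}$ is a subquotient of $H^1_{LT}$ if and only if $\sigma$ has central character $\zeta^{-1}$.
\end{theo}
\begin{proof} Proposition \ref{nonzero} shows that $M \neq 0$, so Proposition \ref{embed} gives the embedding. The condition on $\sigma$ is necessary because the diagonal $\Qp^{\times}$ acts trivially.

Suppose that it holds, and let $\bar{\xi}$ be a character of $\mu$ occurring in $\sigma$. By Proposition \ref{nonzero} and Lemma \ref{smooth}, some smooth quotient of $M$ contains a non-zero eigenvector for $\bar{\xi}$. This vector generates a finite-dimensional representation, as $D^{\times}$ is compact modulo its centre. One of the Jordan-H\"older factors, say $\sigma'$, contains $\bar{\xi}$. By Proposition \ref{embed}, $\sigma' \otimes \pi \otimes \bar{\rho}$ is a subquotient of $H^1_{LT}$.

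By Section \ref{corr}, either $\sigma' \simeq \sigma$, or $\sigma$ and $\sigma'$ are characters which differ by the unramified quadratic twist. In the second case we apply \eqref{twist} to that quadratic character, which changes neither $\pi$ nor $\bar{\rho}$.
\end{proof}

\section{Cohomology with compact support}

This section is local and independent of Sections 4 and 5. We show that $H^1_{LT,c}$ has the wrong $K$-socle to contain a supersingular representation.

\subsection{The socle}

\begin{lemm} \label{inv} For every open subgroup $H \subset K$ we have $(H^1_{LT,c})^H = H^1_c(\mc{M}_H, k)$.
\end{lemm}
\begin{proof} No component of $\mc{M}_H$ is compact, so $H^0_c$ vanishes on local systems, and $H^1_c$ is left exact on them. Let $H'$ be open and normal in $H$, and let $q : \mc{M}_{H'} \ra \mc{M}_H$ be the projection. Apply $H^1_c$ to the exact sequence
$$0 \ra k \ra q_* k \ra \bigoplus_{h \in H/H'} q_* k,$$
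whose last map is $s \mapsto (hs - s)_h$. We get $H^1_c(\mc{M}_H, k) = H^1_c(\mc{M}_{H'}, k)^H$, and we pass to the limit over $H'$.
\end{proof}

\begin{prop} \label{socle} Every irreducible $K$-subrepresentation of $H^1_{LT,c}$ is a twist of $\Sym^{p-1} k^2$.
\end{prop}
\begin{proof} Let $B \subset \mb{P}^1$ be an open disc or an open annulus. Since $H^1(\mb{P}^1, k) = 0$, the exact sequence of the open immersion gives $H^1_c(B, k) = H^0(\mb{P}^1 \setminus B, k)/k$, as in Section 8.2 of \cite{cho}. For a disc this is zero. For an annulus it is a line on which rotations act trivially. By (G1) and Lemmas \ref{annuli} and \ref{inv}, it follows that $H^1_{LT,c}$ has no $K$-invariants, and that every $\sm{a}{0}{0}{a^{-1}}$ with $a \in \Zp^{\times}$ acts trivially on its $I(1)$-invariants.

After a twist as in \eqref{twist}, an irreducible $K$-subrepresentation is $\Sym^r k^2$ with $0 \leq r \leq p-1$. The first property gives $r \neq 0$. The second, applied to $x^r$, shows that $p-1$ divides $r$.
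\end{proof}

\subsection{Vanishing}

Every supersingular representation is some $\pi(r, \chi)$ with $r \leq p-2$, and so contains a twist of $\Sym^r k^2$ with $r \neq p-1$. Proposition \ref{socle} now gives

\begin{theo} \label{main2} No supersingular representation embeds in $H^1_{LT,c}$, even as a representation of $K$.
\end{theo}

To treat subquotients we quote Corollary 1.2 of \cite{pa} and the decomposition which follows it. Over a finite field, the category of locally admissible representations of $G$ is the product of its blocks, and a supersingular representation is alone in its block. Consequently, if an admissible representation is defined over a finite field, then each of its supersingular subquotients is also a subrepresentation.

\begin{coro} No supersingular representation is a subquotient of $H^1_{LT,c}$.
\end{coro}
\begin{proof} Let $\pi$ be such a subquotient. After a twist, $z$ acts trivially on $\pi$. Put $G^0 = \det^{-1}(\Zp^{\times})$ and $G^+ = G^0 \times z^{\mb{Z}}$, which has index two in $G$. Grouping the components by the valuation of $\delta$, we write $H^1_{LT,c} = \bigoplus_{j \in \mb{Z}} V_j$ as a representation of $G^0$. Each $V_j$ is defined over $\Fp$. It is admissible, because its invariants under the pro-$p$ group $I(1)$ have dimension $p-1$, one for each annulus.

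Let $\pi'$ be an irreducible $G^+$-quotient of $\pi$, so that $\pi \subset \Ind_{G^+}^G \pi'$. It is irreducible for $G^0$, hence a subquotient of some $V_j$. Let $z$ act trivially on $V_j$. Then $\pi$ is a subquotient of the admissible representation $\Ind_{G^+}^G V_j$, and so a subrepresentation of it. But the restriction of this induction to $K$ is $V_j \oplus \Pi V_j \subset H^1_{LT,c}$. This contradicts Theorem \ref{main2}.
\end{proof}

\section{Concluding remarks}

\subsection{The multiplicity space} Theorem \ref{main1} shows that the irreducible $\sigma$ which accompany $\pi \otimes \bar{\rho}$ depend only on the central character of $\pi$. A mod $p$ Jacquet-Langlands correspondence must therefore be sought in the way these subquotients fit together, as is done in \cite{hw} and \cite{ta}. We make no claim about that structure, nor about the relation between $M$ and the globally defined representation $\sigma_{\mathfrak{m}}$ of \cite{cho}.

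\subsection{The global input} Modular forms served only to produce one solution $\Phi$ of \eqref{rel} with $\partial \Phi \neq 0$ and to identify $A[\lambda]$. It would be interesting to construct such a solution directly, with a formal group in place of $A$, and so obtain a purely local proof of (1).

\end{document}
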